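\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\title[The Space $X_\alpha$ through its Bidual]{A Direct Approach to the Argyros--Motakis Tree Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros and Motakis constructed a Banach space $X_\alpha$ with a shrinking tree basis whose segment sums are uniformly bounded. They proved that $X_\alpha$ and $X_\alpha^{**}$ are complementably $\ell_2$-saturated, that $\ell_1$ does not embed into $X_\alpha^*$, and that $X_\alpha^{**}/X_\alpha$ is isometric to $c_0(2^{\N})$. We give a short, elementary proof of this theorem, based on the formula $\dist(x,X_\alpha)=\limsup_n|x(n)|$ for $x\in X_\alpha^{**}$. The copies of $\ell_2$ that we obtain are almost isometric and are ranges of projections of norm arbitrarily close to one.
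\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

R. C. James \cite{J} constructed the tree space $JT$ to show that a separable space not containing $\ell_1$ may have a non-separable dual. J. Lindenstrauss and C. Stegall \cite{LS} studied its predual $JT_*$ and identified $JT^*/JT_*$ with $\ell_2(2^\N)$. The copies of $\ell_2$ in these spaces were investigated by I. Amemiya and T. Ito \cite{AI} and by S. A. Argyros, M. Gonz\'alez and P. Motakis \cite{AGM}. The norm of $JT_*$ is given by duality. Recently, Argyros and Motakis \cite{AM26} found an analogue $X_\alpha$ of $JT_*$ whose norm is given by a formula. It is built from very fast growing families of averages, which go back to E. Odell and Th. Schlumprecht \cite{OS95, OS00} and were developed further in \cite{AM16}.

Our purpose is to give a simpler proof of the main result of \cite{AM26}, for the same space with the same norm. Below, $\Gamma$ is the set of branches of the dyadic tree, which may be identified with $2^\N$.

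\begin{maintheorem}[Argyros--Motakis]
The following hold.
\begin{enumerate}
\item The basis $(e_n)_n$ of $X_\alpha$ is shrinking, and its sums over finite segments are uniformly bounded.
\item The quotient $X_\alpha^{**}/X_\alpha$ is isometric to $c_0(\Gamma)$, and the quotient map is strictly singular.
\item Every closed infinite-dimensional subspace of $X_\alpha$, respectively of $X_\alpha^{**}$, contains a copy of $\ell_2$ complemented in $X_\alpha$, respectively in $X_\alpha^{**}$.
\item The space $\ell_1$ does not embed into $X_\alpha^*$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{AM26} moves from $X_\alpha$ to $X_\alpha^*$ and then to $X_\alpha^{**}$. Its hardest part is (4), because the dual norm is not explicit. Block sequences of functionals are approximated by convex combinations of norming functionals and split into two parts. One part is shown to have an upper $\ell_2$ estimate along a subsequence. The other is treated by means of Dilworth's theorem, the quasi-reflexivity of the branch subspaces, and a diagonalization over the branches. The description of the bidual is then deduced from (4) through the Odell--Rosenthal theorem \cite{OR}.

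We work in the bidual from the start, since its norm is given by the same formula as that of $X_\alpha$. The argument has two main steps.
\begin{enumerate}
\item[(a)] Every $x\in X_\alpha^{**}$ satisfies
\[
\dist(x,X_\alpha)=\limsup_{n}|x(n)|.
\]
This takes a few lines, and together with Ramsey's theorem it identifies the quotient.
\item[(b)] The inclusion of $X_\alpha^{**}$ into $\ell_\infty$ is strictly singular. A single gliding hump argument then produces complemented copies of $\ell_2$ in both $X_\alpha$ and $X_\alpha^{**}$, with constants arbitrarily close to one.
\end{enumerate}
Part (4) is a formal consequence of part (3). In particular, the proof of the Main Theorem needs no analysis of sequences in $X_\alpha^*$. Apart from basic Banach space theory, it uses only Ramsey's theorem for pairs and the description of the bidual of a space with a shrinking basis.

Several ingredients come from earlier work. Discarding the first average of a family, and concatenating families to obtain lower estimates and projections, are techniques of \cite[Section 3]{AM26}. Our Section \ref{S2} is a shortened form of two estimates proved there, and our tail seminorms are a quantitative form of the $\alpha$-index used there. The two observations in Lemma \ref{limits} occur in the proofs of \cite[Theorem 4.1 and Lemma 5.7]{AM26}. The first of those proofs also shows, for a single branch, that an element of the bidual whose coordinates tend to zero belongs to the space; this is the closest precursor of (a). Describing the quotient by limits along branches is the method of \cite{LS}. The first half of our proof of (b) is modelled on the fact that $C(K)$ is $c_0$-saturated for scattered compact $K$ \cite{PS}, although we do not invoke that result. What we add are (a), the direct proof of (b), and the resulting order of the deductions.

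The Main Theorem is proved in Sections \ref{S1}--\ref{S4}. In Section \ref{S5} we recover the other properties listed in the introduction of \cite{AM26}. Scalars are real, and unexplained terminology follows \cite{LT}.

\section{The Norm and its Tail Seminorms}\label{S1}
We recall the definition of $X_\alpha$ and prove the lemma on which the rest of the paper depends.

\subsection{The Dyadic Tree}
The dyadic tree is realized as $(\N,\preceq)$, where $\N=\{1,2,\dots\}$ and $n\preceq m$ implies $n\le m$. A \emph{segment} is a chain containing every node that lies between two of its elements in the order $\preceq$. A \emph{branch} is a maximal chain. Given finitely many distinct branches, sufficiently large nodes chosen one from each are pairwise incomparable. By Ramsey's theorem, every infinite subset of $\N$ contains an infinite antichain or an infinite chain, and the latter lies in a branch.

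For $x\in\R^\N$ and $E\subset\N$, we write $x|_E$ for the product of $x$ and the indicator $1_E$. The smallest interval of $\N$ containing $\supp x$ is denoted by $\ran x$. We use the same notation for finitely supported functionals.

\subsection{Averages and the Definition of the Norm}
An \emph{average} is a functional $\beta^*$ of one of the following two forms:
\begin{align*}
&\frac1{2k}\sum_{l=1}^k(e_{n_l}^*-e_{m_l}^*), &&\text{where } n_1\prec m_1\prec\dots\prec n_k\prec m_k,\\
&\frac1k\sum_{l=1}^k e_{n_l}^*, &&\text{where } n_1,\dots,n_k\text{ are pairwise incomparable}.
\end{align*}
These are called \emph{comparable} and \emph{incomparable} averages, respectively. The \emph{size} of $\beta^*$ is $s(\beta^*)=\#\supp\beta^*$. We say that $\beta^*$ \emph{lies beyond} $m\in\N$ if
\[
\min\supp\beta^*>m\qquad\text{and}\qquad s(\beta^*)>2^m.
\]
A finite sequence of averages $(\beta_i^*)_{i=1}^d$ is \emph{very fast growing} if $\beta_{i+1}^*$ lies beyond $\max\supp\beta_i^*$ for every $i<d$.

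\begin{definition}
A \textbf{test family} is a finite, possibly empty, sequence $F=(\alpha_i^*)_{i=1}^d$ with $\alpha_i^*=\beta_i^*|_{I_i}$, where $(\beta_i^*)_{i=1}^d$ is very fast growing and each $I_i$ is an interval of $\N$. The \textbf{generators} $\beta_i^*$ are regarded as part of the data. We say that $F$ \textbf{lies beyond} $m$ if all its generators do, and that $F$ \textbf{ends by} $m$ if all its generators are supported in $[1,m]$.
\end{definition}

Three facts are immediate from the definition.
\begin{enumerate}
\item[(F1)] Deleting members of a test family, or restricting them to intervals while keeping their generators, gives a test family.
\item[(F2)] If $F$ ends by $m$ and $F'$ lies beyond $m$, then $F$ followed by $F'$ is a test family.
\item[(F3)] Each member $\alpha^*$ of a test family satisfies $|\alpha^*(x)|\le\|x|_{\supp\alpha^*}\|_\infty$.
\end{enumerate}

For an arbitrary $x\in\R^\N$, put $Fx=(\alpha_i^*(x))_{i=1}^d\in\ell_2^d$ and
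\begin{equation}\label{norm}
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_F\|Fx\|_2\Big\}\in[0,\infty],
\end{equation}
where $F$ runs over all test families. The space $X_\alpha$ of \cite{AM26} is obtained by completing $c_{00}(\N)$ in this norm. By (F1), restriction to an interval does not increase $\|\cdot\|$, so $(e_n)_n$ is a normalized bimonotone basis of $X_\alpha$. We regard $X_\alpha$ as a linear subspace of $c_0$.

The function \eqref{norm} is a supremum of seminorms that each depend on finitely many coordinates. It is therefore lower semicontinuous for pointwise convergence. In particular,
\begin{equation}\label{partial}
\|x\|=\sup_m\|x|_{[1,m]}\|\qquad\text{for every }x\in\R^\N.
\end{equation}

\subsection{The Tail Seminorms}
For $m\in\N$ we set
\[
p_m(x)=\sup\{\|Fx\|_2: F\text{ is a test family lying beyond }m\}.
\]
On $\{x:\|x\|<\infty\}$ these are seminorms. They decrease as $m$ increases, and $p_m(x)$ depends only on the coordinates $x(n)$ with $n>m$.

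\begin{lemma}\label{key}
Let $x\in\R^\N$ with $\|x\|<\infty$.
\begin{enumerate}
\item[(i)] If $x(n)=0$ for all $n<m$, then $\|x\|^2\le\|x\|_\infty^2+p_m(x)^2$.
\item[(ii)] $\lim_m p_m(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a test family $F$ with $Fx\ne0$ and delete the members that vanish at $x$. The support of the first remaining generator meets $[m,\infty)$, so all later generators lie beyond $m$. The first member contributes at most $\|x\|_\infty^2$ to $\|Fx\|_2^2$, by (F3). The others together contribute at most $p_m(x)^2$.

(ii) Let $M=\sup_F\|Fx\|_2$ and $\epsilon>0$. Choose $F$ with $\|Fx\|_2^2>M^2-\epsilon^2$, and $m$ such that $F$ ends by $m$. If $F'$ lies beyond $m$, then (F2) gives $\|Fx\|_2^2+\|F'x\|_2^2\le M^2$. Hence $p_m(x)\le\epsilon$.
\end{proof}

\section{Properties of $X_\alpha$}\label{S2}
Here we prove part (1) of the Main Theorem and represent $X_\alpha^{**}$ as a sequence space.

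\subsection{Segment Sums}

\begin{proposition}\label{segments}
Every finite or infinite segment $t$ satisfies $\|1_t\|\le2/\sqrt3$.
\end{proposition}

\begin{proof}
Let $F=(\beta_i^*|_{I_i})_i$ be a test family. If $\beta_i^*$ is incomparable, then $t\cap I_i$ contains at most one of its nodes. If it is comparable, then $t\cap I_i$ selects consecutive terms of its alternating sum. In both cases $|\beta_i^*(1_{t\cap I_i})|\le1/s(\beta_i^*)$. Since $s(\beta_i^*)\ge2^{i-1}$, we get $\|F1_t\|_2^2\le\sum_{i\ge1}4^{1-i}=4/3$.
\end{proof}

\subsection{The Upper $\ell_2$ Estimate}

\begin{proposition}\label{upper}
Every finite block sequence $(x_k)_k$ satisfies
\[
\Big\|\sum_kx_k\Big\|^2\le\sum_k\|x_k\|^2+2\sum_k\|x_k\|_\infty^2\le3\sum_k\|x_k\|^2.
\]
\end{proposition}

\begin{proof}
Put $x=\sum_kx_k$. The required bound for $\|x\|_\infty$ is clear. Fix a test family $F=(\alpha_i^*)_i$ and let $K_i=\{k:\supp x_k\cap\supp\alpha_i^*\ne\emptyset\}$.

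If $\#K_i\le1$, then $\alpha_i^*(x)^2=\sum_k\alpha_i^*(x_k)^2$. These indices contribute at most $\sum_k\|Fx_k\|_2^2\le\sum_k\|x_k\|^2$ to $\|Fx\|_2^2$.

If $\#K_i\ge2$, we use $\alpha_i^*(x)^2\le\sum_{k\in K_i}\|x_k\|_\infty^2$, which follows from (F3). A given $k$ belongs to at most two such sets $K_i$. Indeed, if three members of $F$ meet $\supp x_k$, then the middle one is supported in $\ran x_k$ and meets no other block. So these indices contribute at most $2\sum_k\|x_k\|_\infty^2$.
\end{proof}

\begin{corollary}\label{shrinking}
The basis $(e_n)_n$ is shrinking, and $X_\alpha^{**}$ is canonically isometric to $\{x\in\R^\N:\|x\|<\infty\}$ with the norm \eqref{norm}.
\end{corollary}

\begin{proof}
If a functional $f\in X_\alpha^*$ is at least $\delta>0$ on $N$ terms of a normalized block sequence, then Proposition \ref{upper} gives $N\delta\le\sqrt{3N}\|f\|$. Thus all normalized block sequences are weakly null, which means that the basis is shrinking.

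For a space with a monotone shrinking basis, the map $x^{**}\mapsto(x^{**}(e_n^*))_n$ is an isometry of the bidual onto the space of sequences $(a_n)_n$ for which the norm $\sup_m\|\sum_{n\le m}a_ne_n\|$ is finite \cite[Proposition 1.b.2]{LT}. It remains to apply \eqref{partial}.
\end{proof}

\section{Properties of $X_\alpha^{**}$}\label{S3}
This section contains parts (2) and (3) of the Main Theorem. From now on, elements of $X_\alpha^{**}$ are treated as functions on the tree.

\subsection{The Quotient $X_\alpha^{**}/X_\alpha$}

\begin{proposition}\label{distance}
Every $x\in X_\alpha^{**}$ satisfies
\[
\dist(x,X_\alpha)=\lim_m\|x|_{[m,\infty)}\|=\limsup_n|x(n)|.
\]
\end{proposition}

\begin{proof}
For every $m$ we have
\[
\limsup_n|x(n)|\le\dist(x,X_\alpha)\le\|x|_{[m,\infty)}\|\le\Big(\sup_{n\ge m}x(n)^2+p_m(x)^2\Big)^{1/2}.
\]
The first inequality holds because $X_\alpha\subset c_0$ and $\|\cdot\|_\infty\le\|\cdot\|$. The second holds because $x|_{[1,m)}\in X_\alpha$, and the third is Lemma \ref{key}(i). Let $m\to\infty$ and use Lemma \ref{key}(ii).
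\end{proof}

\begin{lemma}\label{limits}
Let $x\in X_\alpha^{**}$.
\begin{enumerate}
\item[(i)] The limit $Lx(\sigma)=\lim_{n\in\sigma}x(n)$ exists for every $\sigma\in\Gamma$.
\item[(ii)] The function $x$ tends to zero along every infinite antichain, and $Lx\in c_0(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, since $x$ is bounded, there are $\delta>0$ and nodes $n_1\prec m_1\prec n_2\prec m_2\prec\cdots$ with $x(n_l)-x(m_l)>\delta$ for all $l$. For every $m$, some of these pairs form a comparable average lying beyond $m$. Thus $p_m(x)\ge\delta/2$ for all $m$, contrary to Lemma \ref{key}(ii).

(ii) Given $\delta>0$, choose $m$ with $p_m(x)<\delta$. An antichain contained in $\{n>m:x(n)>\delta\}$ has at most $2^m$ elements, since otherwise it would support an incomparable average that lies beyond $m$ and exceeds $\delta$ at $x$. The same applies to $-x$. Hence every antichain in $\{n:|x(n)|>\delta\}$ has at most $m+2^{m+1}$ elements, which gives the first assertion. Any $N$ distinct branches with $|Lx(\sigma)|>\delta$ provide such an antichain with $N$ elements, which gives the second.
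\end{proof}

\begin{theorem}\label{quotient}
The operator $L$ induces an isometry of $X_\alpha^{**}/X_\alpha$ onto $c_0(\Gamma)$.
\end{theorem}

\begin{proof}
Let $x\in X_\alpha^{**}$ and $a=\limsup_n|x(n)|$. Clearly $\|Lx\|_\infty\le a$. Choose an infinite set along which $|x(n)|\to a$. By Ramsey's theorem, we may assume that it is an antichain or that it lies in a branch $\sigma$. In the first case $a=0$, and in the second $a=|Lx(\sigma)|$. Together with Proposition \ref{distance}, this gives
\[
\|Lx\|_\infty=a=\dist(x,X_\alpha).
\]
So $L$ induces an isometric embedding of the quotient into $c_0(\Gamma)$. Its range is closed. It also contains every unit vector, because $1_\sigma\in X_\alpha^{**}$ by Proposition \ref{segments} and $L1_\sigma=1_{\{\sigma\}}$.
\end{proof}

\subsection{Strict Singularity}

\begin{proposition}\label{flat}
For every infinite-dimensional subspace $Y$ of $X_\alpha^{**}$ and every $\epsilon>0$, there is $y\in Y$ with $\|y\|=1$ and $\|y\|_\infty<\epsilon$. In particular, the quotient map $Q:X_\alpha^{**}\to X_\alpha^{**}/X_\alpha$ is strictly singular.
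\end{proposition}

\begin{proof}
The second statement follows from the first, since $\|Qy\|\le\|y\|_\infty$ by Proposition \ref{distance}. Suppose that the first fails, so that $\|y\|\le C\|y\|_\infty$ for some $C$ and all $y\in Y$.

\textbf{Step 1: A pointwise summable sequence.}
We choose vectors $y_k\in Y$ and nodes $n_k$ with
\begin{equation}\label{triangular}
\|y_k\|_\infty=1,\qquad|y_k(n_k)|>\tfrac12,\qquad y_k(n_j)=0\ \text{ for }j<k,
\end{equation}
in such a way that, pointwise,
\begin{equation}\label{sums}
u_k:=\sum_{j\le k}|y_j|<3\ \text{ on }\N,\qquad v_k:=\sum_{j\le k}|Ly_j|<2\ \text{ on }\Gamma.
\end{equation}
Start with $u_0=0$ and $v_0=0$. After $k\ge0$ steps, consider
\[
A=\{n\in\N:u_k(n)\ge2\},\qquad B=\{\sigma\in\Gamma:v_k(\sigma)\ge1\}.
\]
The set $B$ is finite because $v_k\in c_0(\Gamma)$. By Lemma \ref{limits}, $u_k$ tends to $v_k(\sigma)<2$ along each branch $\sigma$, and to zero along each infinite antichain. So $A$ contains no infinite chain or antichain, and it is finite too.

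As $Y$ is infinite-dimensional, there is $y_{k+1}\in Y$ with $\|y_{k+1}\|_\infty=1$ such that $y_{k+1}$ vanishes on $A\cup\{n_1,\dots,n_k\}$ and $Ly_{k+1}$ vanishes on $B$. Pick $n_{k+1}$ with $|y_{k+1}(n_{k+1})|>1/2$. The two sums in \eqref{sums} are unchanged on $A$ and on $B$, respectively, and elsewhere they increase by at most one. Hence \eqref{sums} holds for $k+1$.

\textbf{Step 2: A choice of signs.}
The nodes $n_k$ are distinct by \eqref{triangular}. Passing to a subsequence, which preserves \eqref{triangular} and \eqref{sums}, we may assume that they form a chain or an antichain.

For any signs $\varepsilon_k=\pm1$, the series $g=\sum_k\varepsilon_ky_k$ converges pointwise by \eqref{sums}. Its partial sums belong to $Y$ and have supremum norm at most $3$, so they have norm at most $3C$. Lower semicontinuity gives $g\in X_\alpha^{**}$. By Lemma \ref{limits}, the sequence $(g(n_k))_k$ converges.

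On the other hand, \eqref{triangular} shows that for $k\ge2$,
\[
g(n_k)-g(n_{k-1})=\varepsilon_ky_k(n_k)+\sum_{j<k}\varepsilon_j\big(y_j(n_k)-y_j(n_{k-1})\big).
\]
The last sum involves only $\varepsilon_1,\dots,\varepsilon_{k-1}$. We can therefore choose the signs one at a time so that $|g(n_k)-g(n_{k-1})|>1/2$ for all $k\ge2$. This is a contradiction.
\end{proof}

\subsection{$\ell_2$-Saturation of $X_\alpha$ and $X_\alpha^{**}$}
The next lemma supplies both the lower $\ell_2$ estimate and the projection.

\begin{lemma}\label{operator}
Let $(x_k)_k$ be a block sequence, and let $\theta>0$ satisfy $\limsup_kp_m(x_k)>\theta$ for every $m$. Then there are a subsequence $(x_{k_j})_j$ and an operator $R:X_\alpha^{**}\to\ell_2$ with $\|R\|\le1/\theta$ such that $(Rx_{k_j})_j$ is the unit vector basis of $\ell_2$.
\end{lemma}

\begin{proof}
We choose indices $k_1<k_2<\cdots$ and test families $F_1,F_2,\dots$ inductively. At step $j$, take $m$ such that all earlier families end by $m$. The hypothesis provides $k_j$ and a family $F_j$ lying beyond $m$ with $\|F_jx_{k_j}\|_2>\theta$. Restricting the members of $F_j$ to $\ran x_{k_j}$, we also arrange that $F_jx_k=0$ for $k\ne k_j$.

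By (F2), each concatenation of $F_1,\dots,F_j$ is a test family. Hence $\sum_j\|F_jx\|_2^2\le\|x\|^2$ for all $x\in X_\alpha^{**}$. Define
\[
Rx=\left(\frac{\langle F_jx,F_jx_{k_j}\rangle}{\|F_jx_{k_j}\|_2^2}\right)_{j=1}^\infty.
\]
The $j$-th coordinate has modulus at most $\|F_jx\|_2/\theta$, so $\|R\|\le1/\theta$. By construction, $Rx_{k_j}$ is the $j$-th unit vector.
\end{proof}

\begin{theorem}\label{saturation}
Let $Y$ be a closed infinite-dimensional subspace of $X_\alpha^{**}$ and let $\eta>0$. Then $Y$ has a subspace $Z$ which is $(1+\eta)$-isomorphic to $\ell_2$ and is the range of a projection on $X_\alpha^{**}$ of norm at most $1+\eta$. If $Y\subset X_\alpha$, this projection restricts to a projection of $X_\alpha$ onto $Z$.
\end{theorem}

\begin{proof}
Fix $0<\epsilon<1/2$ with $(1+2\epsilon)/(1-2\epsilon)\le1+\eta$, and put $\epsilon_k=2^{-k}\epsilon$ and $m_1=1$. Given $m_k$, apply Proposition \ref{flat} to the finite-codimensional subspace of $Y$ consisting of the vectors that vanish on $[1,m_k)$. We obtain such a vector $y_k$ with $\|y_k\|=1$ and $\|y_k\|_\infty<\epsilon_k$. By Proposition \ref{distance}, there is $m_{k+1}>m_k$ such that
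\[
x_k=y_k|_{[m_k,m_{k+1})}\qquad\text{satisfies}\qquad\|y_k-x_k\|<\epsilon_k.
\]
Then $(x_k)_k$ is a block sequence in the unit ball. Whenever $m_k\ge m$, Lemma \ref{key}(i) gives
\[
p_m(x_k)^2\ge\|x_k\|^2-\|x_k\|_\infty^2\ge(1-\epsilon_k)^2-\epsilon_k^2,
\]
and the right-hand side tends to one. So Lemma \ref{operator} applies with $\theta=1-\epsilon$. Let $(x_{k_j})_j$ and $R$ be as in its conclusion.

For $a=(a_j)_j\in\ell_2$, set
\[
Sa=\sum_ja_jx_{k_j},\qquad Ua=\sum_ja_jy_{k_j}.
\]
By Proposition \ref{upper}, $S$ is well defined and $\|S\|\le(1+2\epsilon^2)^{1/2}\le1+\epsilon$. Since $\sum_k\epsilon_k=\epsilon$, the operator $U:\ell_2\to Y$ is also well defined, and $\|U-S\|\le\epsilon$. Now $RS$ is the identity $I$ of $\ell_2$, so $\|RU-I\|\le\epsilon/(1-\epsilon)<1$. Thus $RU$ is invertible, and $V=(RU)^{-1}R$ satisfies
\[
VU=I,\qquad\|U\|\,\|V\|\le\frac{1+2\epsilon}{1-2\epsilon}\le1+\eta.
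\]
The subspace $Z=U(\ell_2)$ and the projection $UV$ are as required.
\end{proof}

\section{Non-embedding of $\ell_1$ into $X_\alpha^*$}\label{S4}
The last part of the Main Theorem follows by the usual lifting argument.

\begin{theorem}
No subspace of $X_\alpha^*$ is isomorphic to $\ell_1$.
\end{theorem}

\begin{proof}
Suppose that $J:\ell_1\to X_\alpha^*$ is an isomorphic embedding. Then $J^*:X_\alpha^{**}\to\ell_\infty$ is onto. Take a sequence in $\ell_\infty$ isometrically equivalent to the unit vector basis of $\ell_1$. By the open mapping theorem, it is the image under $J^*$ of a bounded sequence $(g_k)_k$. For finitely supported $(a_k)_k$,
\[
\frac1{\|J\|}\sum_k|a_k|\le\Big\|\sum_ka_kg_k\Big\|\le\sup_k\|g_k\|\sum_k|a_k|.
\]
So $X_\alpha^{**}$ has a subspace isomorphic to $\ell_1$. Since $\ell_2$ does not embed into $\ell_1$, this contradicts Theorem \ref{saturation}.
\end{proof}

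The proof of the Main Theorem is complete.

\section{Spreading Models and the Line Variant}\label{S5}
We close by deriving from the same lemmas the remaining properties announced in the introduction of \cite{AM26}.

\subsection{Block Sequences}
Call a nonempty finite set $H\subset\N$ \emph{admissible} if $\#H\le\min H$. A normalized sequence $(x_k)_k$ is a \emph{$c_0$ spreading model} if the sums $\sum_{k\in H}\pm x_k$ over admissible sets are uniformly bounded. It is an \emph{$\ell_1$ spreading model} if $\sum_{k\in H}|a_k|\le C\|\sum_{k\in H}a_kx_k\|$ for some $C$, all admissible $H$ and all scalars $a_k$.

\begin{proposition}
The sequence $(e_n)_n$ is a $c_0$ spreading model, and $(e_n^*)_n$ is an $\ell_1$ spreading model. Normalized block sequences in $X_\alpha^*$ have a lower $\ell_2$ estimate with constant $1/\sqrt3$.
\end{proposition}

\begin{proof}
Let $H$ be admissible and $m=\min H$. Since $p_m(e_n)\le2^{-m}$ for all $n$, Lemma \ref{key}(i) gives $\|\sum_{n\in H}\pm e_n\|^2\le1+(m2^{-m})^2\le5/4$. Evaluating $\sum_{n\in H}a_ne_n^*$ at these vectors proves the assertion about $(e_n^*)_n$.

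If $(x_k^*)_k$ is a normalized block sequence in $X_\alpha^*$, bimonotonicity provides unit vectors $x_k$ supported in $\ran x_k^*$ with $x_k^*(x_k)=1$. Evaluate $\sum_ka_kx_k^*$ at $\sum_ka_kx_k$ and use Proposition \ref{upper}.
\end{proof}

\begin{theorem}
Every normalized block sequence $(x_k)_k$ in $X_\alpha$ has a subsequence which either is a $c_0$ spreading model, or is equivalent to the unit vector basis of $\ell_2$ and spans a complemented subspace.
\end{theorem}

\begin{proof}
Put $\rho=\inf_m\limsup_kp_m(x_k)$. If $\rho>0$, apply Lemma \ref{operator} with $\theta=\rho/2$. The operator $Sa=\sum_ja_jx_{k_j}$ is bounded on $\ell_2$ by Proposition \ref{upper}, and $RS=I$. So $S$ is an isomorphic embedding and $SR$ is a projection onto its range.

If $\rho=0$, choose $m_j$ with $\limsup_kp_{m_j}(x_k)<1/j$. After passing to a subsequence, we have $p_{m_j}(x_k)<1/j$ and $\min\supp x_k\ge m_j$ whenever $k\ge j$. For admissible $H$ with $\min H=j$, Lemma \ref{key}(i) yields $\|\sum_{k\in H}\pm x_k\|^2\le1+(\#H/j)^2\le2$.
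\end{proof}

\subsection{Quasi-Reflexivity of $X_c$}
The space $X_c$ of \cite[Section 4]{AM26} is defined by \eqref{norm}, with $\preceq$ the usual order of $\N$ and with comparable averages only.

\begin{corollary}
The basis of $X_c$ is shrinking, and $X_c^{**}=X_c\oplus\R1_\N$.
\end{corollary}

\begin{proof}
The arguments up to Theorem \ref{quotient} do not use the number of successors of a node. They need incomparable averages only in Lemma \ref{limits}(ii), which is trivial for a linear order. They therefore apply to $X_c$, with $\Gamma=\{\N\}$.
\end{proof}

\end{document}
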